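\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}

\begin{document}
\title{A short proof of Nguyen's theorem on dense minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen proved that every graph with chromatic number at least $Ct\log\log(1/\eps)$ has a minor with $t$ vertices and edge density at least $1-\eps$. This contains the $O(t\log\log t)$ bound of Delcourt and Postle for Hadwiger's problem. We give a short proof that needs no theorem on small dense subgraphs, no density bound for unbalanced bipartite graphs, and no woven graphs. The main idea is to reduce only to graphs on $t^2$ vertices, by adapting the separator argument of Alon, Seymour and Thomas.
\end{abstract}
\maketitle

\section{Introduction}

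Graphs are finite and simple, and logarithms are natural. A graph is \emph{$(\eps,t)$-dense} if it has $t$ vertices and at least $(1-\eps)\binom t2$ edges. We give a new proof of the following theorem.

\begin{theorem}[Nguyen \cite{N}]\label{main}
There is an integer $C>0$ such that for every $\eps\in(0,\frac1{256})$ and every integer $t\ge2$, every graph with chromatic number at least $Ct\log\log(1/\eps)$ has an $(\eps,t)$-dense minor.
\end{theorem}

\subsection*{Previous proofs}
For large $t$, taking $\eps=t^{-2}$ gives the theorem of Delcourt and Postle \cite{DP} that $K_t$-minor-free graphs are $O(t\log\log t)$-colourable. Nguyen's proof reworks their argument with dense minors in place of complete ones.

Stronger results are now known. Liu and Luo \cite{LL} improved the Delcourt--Postle bound to $O(t\log\log\log t)$. Norin and Steiner \cite{NS} then proved the bound $O(t)$, which implies Theorem~\ref{main} with no dependence on $\eps$. OpenAI \cite{O} proved the linear bound for list colouring, Gu and Xu \cite{GX} shortened that proof, and Postle and Wood \cite{PW} showed that $200(t-1)$ colours suffice.

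All these proofs either quote or rebuild the machinery of \cite{DP}; see the account in \cite[Sections 1--2]{PW}. That machinery first finds small highly connected subgraphs, using a density theorem for unbalanced bipartite graphs. It then builds a minor through these subgraphs in many rounds, unless there are two disjoint subgraphs of almost full chromatic number. Finally it runs a recursion on ``woven'' graphs, in which a rooted minor and a linkage must be found simultaneously.

\subsection*{What is new}
Our contribution is the proof. We do not improve the known bounds or reprove the linear one. There are three simplifications.

\begin{enumerate}
\item \emph{Small graphs may have $t^2$ vertices}, instead of $O(t\log^4t)$. At this size, the two disjoint subgraphs of almost full chromatic number come from one extremal choice, with no connectivity or density tools (Lemma~\ref{split}). Graphs of this size are still easy to colour, by contracting induced stars (Lemma~\ref{small}).
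\item \emph{The induction is on the colouring bound itself.} We pass from $K_{t/2}$ to $K_t$ by collecting $28$ small clique minors one after another (Lemma~\ref{double}). No wovenness is needed.
\item \emph{Dense minors appear only once}, in a crude degree bound (Lemma~\ref{degree}).
\end{enumerate}

To explain the last point, let $\G(t,d)$ be the class of graphs that have no $K_t$ minor and no minor of minimum degree greater than $d$. This class is closed under taking minors. We deduce Theorem~\ref{main}, with $C=500000$, from the following statement.

\begin{theorem}\label{general}
Let $t\ge2$ be an integer and let $d\ge8t$. Every $G\in\G(t,d)$ satisfies $\chi(G)\le72000\,t\log(d/t)$.
\end{theorem}

\section{Standard tools}

A \emph{$K_p$-model}, or \emph{clique model}, is a family of $p$ disjoint nonempty vertex sets, called \emph{branch sets}, that induce connected subgraphs and are pairwise joined by edges. It is \emph{rooted at} a set $Z$ of $p$ vertices if each branch set contains exactly one vertex of $Z$. For disjoint sets $S$ and $T$, an \emph{$S$--$T$ path} starts in $S$, ends in $T$, and has no other vertex in $S\cup T$. We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$.

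We use Menger's theorem, the $3$-colourability of $K_4$-minor-free graphs (see \cite{D} for both), and the following published results. Here $k,t,a$ are positive integers.

\begin{enumerate}
\item[(A)] (Augmenting form of Menger's theorem \cite{P}; see \cite[Section 3.3]{D}.) Let $S,T$ be disjoint sets, each of at least $k$ vertices, in a $k$-connected graph. For every family $\mathcal P$ of at most $k$ disjoint $S$--$T$ paths, there are $k$ disjoint $S$--$T$ paths whose first vertices include those of $\mathcal P$.
\item[(B)] (Mader; see \cite[Theorem 1.4.3]{D}.) A graph of average degree at least $4k$ has a $k$-connected subgraph.
\item[(C)] (Gir\~ao and Narayanan \cite{GN}, in the form of \cite[Theorem 1.2]{N2}.) If $\chi(G)\ge4k$, then $G$ has a $k$-connected induced subgraph with chromatic number at least $\chi(G)-2k$.
\item[(D)] (Thomas and Wollan \cite{TW}.) For any distinct vertices $x_1,y_1,\dots,x_k,y_k$ of a $10k$-connected graph, there are $k$ disjoint paths, the $i$th joining $x_i$ to $y_i$.
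\item[(E)] (Robertson and Seymour \cite[Section 5]{GM}.) An $a$-connected graph with a $K_{2a}$ minor has a $K_a$-model rooted at any given set of $a$ vertices.
\item[(F)] (Reed and Seymour \cite{RS}.) A $K_t$-minor-free graph has fractional chromatic number at most $2t$. That is, it has a random independent set containing each vertex with probability at least $1/(2t)$.
\item[(G)] (McDiarmid \cite{M}.) If $X$ is a function of $m$ independent random variables, and changing one variable changes $X$ by at most $k$, then $\Pr(X\ge\mathbb EX+x)\le\exp(-2x^2/(mk^2))$ for all $x>0$.
\end{enumerate}

Results (B)--(D) are also quoted in \cite{N}. Result (F) takes the place of the Duchet--Meyniel and Woodall bound quoted there. Since (E) appears in the literature in several forms, the appendix gives its short proof.

\section{Colouring graphs on $t^2$ vertices}

The sampling in the first half of the next proof is the rounding argument of Liu and Luo \cite{LL}. They use independent sets of bounded size. We observe that the sets need only be small inside each neighbourhood, and that this can be arranged by contracting stars. Stars are contracted in \cite{LL} too, to lower the degeneracy. Contracting bipartite subgraphs at the cost of a factor two is an idea used by Steiner \cite{S} and, as we recall, by Norin and Steiner \cite{NS}.

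\begin{lemma}\label{small}
Let $d\ge4t$. If $G\in\G(t,d)$ and $|G|\le t^2$, then $\chi(G)\le80\,t\log(d/t)$.
\end{lemma}

\begin{proof}
Put $m=\lceil2t\log(d/t)\rceil$, $k=\lceil t^{1/3}\rceil$ and $b=3m+t$. Note that $m\ge2t$ and $k\le2t^{1/3}$.

We first show that $\chi(G)\le b$ if $G$ has no induced star $K_{1,k}$. Order the vertices so that each has at most $d$ earlier neighbours. Take $m$ independent samples $I_1,\dots,I_m$ of the random independent set in (F). Let $X_v$ count the earlier neighbours of $v$ that lie in none of these sets. Then $\mathbb EX_v\le de^{-m/(2t)}\le t$. Every independent set contains fewer than $k$ neighbours of $v$, so changing one sample changes $X_v$ by at most $k$. By (G),
\[
\Pr(X_v\ge t+2m)\le\exp(-8m/k^2)\le\exp(-4t^{1/3})<t^{-2}.
\]
Hence some outcome has $X_v<t+2m$ for every $v$. Use $m$ colours on $I_1\cup\dots\cup I_m$, and colour the other vertices greedily with $t+2m$ further colours. This gives $\chi(G)\le b$.

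In general, take a maximal family of disjoint induced copies of $K_{1,k}$ in $G$. The vertices outside these stars can be coloured with $b$ colours, by the previous paragraph. Delete those vertices and contract each star, obtaining $G'\in\G(t,d)$ with $|G'|\le|G|/k$. A colouring of $G'$ gives a colouring of the union of the stars if each colour is split in two, one for centres and one for leaves. Thus
\[
\chi(G)\le b+2\chi(G').
\]
After three such steps at most $t^2/k^3\le t$ vertices remain. Therefore
\[
\chi(G)\le7b+8t=21m+15t\le80\,t\log(d/t).\qedhere
\]
\end{proof}

\section{Two disjoint subgraphs of large chromatic number}

The next lemma replaces the whole ``chromatic-inseparable case'' of \cite{DP,N}. Its extremal choice is the one Alon, Seymour and Thomas \cite{AST} use for their separator theorem, with chromatic number in place of size. Nearly bipartite branch sets also appear in \cite{DP}.

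\begin{lemma}\label{split}
Let $G$ be a $K_t$-minor-free graph in which every subgraph on at most $t^2$ vertices has chromatic number at most $c$. Then $G$ has two disjoint, possibly empty, induced subgraphs, each with chromatic number at least $\chi(G)-c-2t$.
\end{lemma}

\begin{proof}
Call an induced subgraph \emph{heavy} if its chromatic number is at least $\chi(G)-c-2t$. Suppose that every two heavy subgraphs meet; in particular, $\chi(G)>c+2t$. Call a nonempty vertex set \emph{thin} if it induces a connected graph that can be made bipartite by deleting at most $t$ vertices.

\emph{In a connected induced subgraph $F$, any vertices $v_1,\dots,v_p$ with $1\le p\le t$ lie in a thin subset of $V(F)$.} To see this, start with $\{v_1\}$. For each $v_i$ not yet included, add a shortest path in $F$ from $v_i$ to the current set, and mark the last new vertex of that path. The path is induced, and its other new vertices have no neighbour in the previous set. So at the end fewer than $t$ vertices are marked, and the unmarked vertices induce a disjoint union of paths.

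Let $\mathcal M$ be any clique model with thin branch sets, possibly the empty model. It has fewer than $t$ branch sets. We can therefore colour $\bigcup\mathcal M$ using $c$ colours for at most $t^2$ exceptional vertices, and two more colours for each branch set. Hence $G-\bigcup\mathcal M$ has a heavy component $F$. Choose $\mathcal M$ and $F$ with $|F|$ minimum.

Discard from $\mathcal M$ every branch set with no neighbour in $F$. Then $F$ is still a component of $G-\bigcup\mathcal M$. Choose a thin set $B\subseteq V(F)$ containing a neighbour of each remaining branch set; if none remains, let $B$ be any one vertex of $F$. Now $\mathcal M\cup\{B\}$ is a clique model with thin branch sets, so deleting it from $G$ leaves a heavy component $F'$. Since $F'$ is connected, avoids $\bigcup\mathcal M$ and meets $F$, it is contained in $F$. It also avoids $B$, so $|F'|<|F|$, a contradiction.
\end{proof}

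\section{From $K_{t/2}$ to $K_t$}

As in \cite{NPS,DP}, we assemble a clique model from smaller ones, one for each pair of blocks of labels. As in \cite{DP}, we reserve induced paths before choosing where the next small model will lie.

\begin{lemma}\label{double}
Let $t$ be a positive multiple of $8$, and let $G$ be $K_t$-minor-free. Suppose that every subgraph of $G$ on at most $t^2$ vertices has chromatic number at most $c$, and every $K_{t/2}$-minor-free subgraph of $G$ has chromatic number at most $f$. Then $\chi(G)\le f+30(c+212t)$.
\end{lemma}

\begin{proof}
Put $a=t/4$, $k=70t$ and $\lambda=c+2t+3k=c+212t$. Suppose that $\chi(G)>f+30\lambda$. For $i=0,1,\dots,28$ we construct
\begin{itemize}
\item a $k$-connected induced subgraph $G_i$ with $\chi(G_i)>f+(29-i)\lambda$, and
\item $i$ pairwise disjoint $K_a$-models in $G$, each of whose branch sets has exactly one vertex in $G_i$.
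\end{itemize}
The graph $G_0$ exists by (C).

Suppose that stage $i\le27$ is complete. Let $Z$ be the set of vertices of $G_i$ that lie in branch sets, so that $|Z|=ia\le7t$. Lemma~\ref{split} gives disjoint induced subgraphs $A,B$ of $G_i-Z$ with
\[
\chi(A),\chi(B)\ \ge\ \chi(G_i)-|Z|-c-2t\ >\ f+(28-i)\lambda+2k+2|Z|,
\]
where we used $3|Z|\le k$. Note that $(28-i)\lambda+2k\ge4k$. By (C), $B$ has a $k$-connected induced subgraph $G_{i+1}$ with $\chi(G_{i+1})>f+(28-i)\lambda$.

By Menger's theorem, $G_i$ contains a family $\mathcal P$ of $|Z|$ disjoint $Z$--$V(G_{i+1})$ paths. We may take each path to be induced, so deleting their vertices from $A$ lowers $\chi(A)$ by at most $2|Z|$. By (C) again, $A$ has a $k$-connected subgraph $H$ that is disjoint from these paths and has $\chi(H)>f$. By hypothesis, $H$ has a $K_{2a}$ minor.

Put $S=Z\cup V(H)$ and $T=V(G_{i+1})$. The members of $\mathcal P$ are $S$--$T$ paths. By (A), $G_i$ contains $k$ disjoint $S$--$T$ paths whose first vertices include all of $Z$. Keep the paths starting in $Z$ and $a$ of the paths starting in $H$. By (E), $H$ has a $K_a$-model rooted at the first vertices of these $a$ paths. Extend every branch set, old or new, along the kept path that starts in it. The old branch sets meet $G_i$ only in $Z$, and the paths have no internal vertex in $S\cup T$. So the extended sets are disjoint, and each has exactly one vertex in $G_{i+1}$. This completes stage $i+1$.

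After stage $28$, split the labels $1,\dots,t$ into eight blocks of size $t/8$. Assign the $28=\binom82$ models bijectively to the pairs of blocks, and label the $t/4$ branch sets of each model with the labels in its two blocks. Each label is used seven times, and every two labels occur together in some model.

Let $Z$ now be the set of $7t$ vertices of $G_{28}$ that lie in branch sets. Since $G_{28}$ has minimum degree at least $70t$, we can choose distinct neighbours $z'\in V(G_{28})\setminus Z$ for the vertices $z\in Z$. For each label, list its vertices in $Z$ as $z_1,\dots,z_7$, and form the pairs $(z_1',z_2),\dots,(z_6',z_7),(z_7',z_1)$. By (D), all $7t$ pairs can be joined by disjoint paths in $G_{28}$. For each label, take the union of its seven branch sets and its seven paths. These $t$ sets are connected, disjoint and pairwise adjacent. So $G$ has a $K_t$ minor, a contradiction.
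\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Put $w(s)=s\log(d/s)$. If $0<s\le d/4$, then $w(s)\ge s$ and $w(s/2)\le\frac34w(s)$. We show by induction that, for every power of two $s$ with $4\le s\le d/4$, every $G\in\G(s,d)$ satisfies $\chi(G)\le36000\,w(s)$. For $s=4$ we have $\chi(G)\le3$. For $s\ge8$, Lemmas~\ref{small} and~\ref{double} give
\[
\chi(G)\le36000\,w(s/2)+30\bigl(80\,w(s)+212s\bigr)\le(27000+8760)\,w(s)\le36000\,w(s).
\]
Now let $s$ be the power of two with $t<s\le2t$. Then $4\le s\le d/4$, $\G(t,d)\subseteq\G(s,d)$ and $w(s)\le2t\log(d/t)$. The theorem follows.
\end{proof}

\section{Dense minors}

It remains to bound $d$. Nguyen \cite[Theorem 3.1]{N} obtains the sharp order $t\sqrt{\log(1/\eps)}$. Since $d$ appears only inside a logarithm, a crude bound is enough, and Mader's classical contraction argument \cite{Ma} provides one.

\begin{lemma}\label{degree}
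Let $\eps\in(0,\frac1{256})$ and let $t\ge2$ be an integer. Every graph of minimum degree at least $2500\,t\log(1/\eps)$ has an $(\eps,t)$-dense minor.
\end{lemma}

\begin{proof}
Put $r=\lceil8\log(1/\eps)\rceil\le9\log(1/\eps)$ and $k=34rt$. The minimum degree is at least $8k$, so we can choose a minor-minimal nonempty minor $J$ with $e(J)\ge4k|J|$. By minimality, $e(J)=4k|J|$, no vertex of $J$ is isolated, and every edge lies in at least $4k$ triangles (otherwise we could contract it). So the neighbourhood of a vertex of minimum degree has at most $8k$ vertices and induces a graph of minimum degree at least $4k$. By (B), $J$ has a $k$-connected subgraph $H$ with $|H|\le8k$.

Choose disjoint $r$-sets $S_1,\dots,S_t\subseteq V(H)$ uniformly at random. Each vertex of $H$ is adjacent to at least one eighth of the others. So for $i\ne j$, the first vertex chosen for $S_i$ has no neighbour in $S_j$ with probability at most $(7/8)^r\le\eps$. Fix a choice in which all but at most $\eps\binom t2$ pairs of the sets are joined by an edge.

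Declare the vertices of $S_1,\dots,S_t$ used. For each $i$, join one vertex of $S_i$ to each of the others in turn, by a path with at most $16$ internal vertices, all unused; then declare these vertices used. Such a path always exists. Indeed, at most $17rt=k/2$ vertices are used at any time. Among $k$ internally disjoint paths between the two ends, at least $k/2$ therefore have no used internal vertex, and one of these has at most $8k/(k/2)=16$ internal vertices. Contracting each $S_i$ together with its paths, and deleting the other vertices, gives an $(\eps,t)$-dense minor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\Gamma=\log(1/\eps)>5$, and let $G$ have no $(\eps,t)$-dense minor. Then $G$ has no $K_t$ minor, and Lemma~\ref{degree} shows that $G\in\G(t,2500\,t\Gamma)$. Since $2500<\Gamma^5$, Theorem~\ref{general} gives
\[
\chi(G)\le72000\,t\log(2500\,\Gamma)\le432000\,t\log\Gamma.
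\]
So $C=500000$ suffices.
\end{proof}

\appendix
\section{Proof of (E)}

This is the argument of Robertson and Seymour \cite{GM}. A \emph{separation} of $G$ is a pair $(X,Y)$ with $X\cup Y=V(G)$ and no edge between $X\setminus Y$ and $Y\setminus X$. Its \emph{order} is $|X\cap Y|$. Let $Z$ be a set of $a$ vertices, and suppose that
\begin{enumerate}
\item[(i)] $B_1,\dots,B_{2a}$ is a clique model in the graph obtained from $G$ by making $Z$ a clique, and
\item[(ii)] no separation $(X,Y)$ of order less than $a$ has $Z\subseteq X$ and some $B_j\subseteq Y\setminus X$.
\end{enumerate}
Both conditions hold in the setting of (E). We show by induction on $e(G)$ that they give a $K_a$-model in $G$ rooted at $Z$. Edges inside $Z$ affect neither condition, so we may assume there are none.

Suppose first that no $B_i$ contains an edge of $G$. Then each $B_i$ is a subset of $Z$ or a single vertex outside $Z$. Some $a$ of them are of the second kind, and these form a clique $Q$ of $G$. By (ii) and Menger's theorem there are $a$ disjoint $Z$--$Q$ paths. They form the required model.

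Now let $uv$ be an edge of $G$ inside some $B_i$. Contracting it preserves (i) and $|Z|$. If it preserves (ii), we are done by induction. Otherwise $G$ has a separation $(X,Y)$ of order exactly $a$ with $Z\subseteq X$, some $B_j\subseteq Y\setminus X$, and $u,v\in Z':=X\cap Y$. By (ii) and Menger's theorem, $G[X]$ has $a$ disjoint, possibly trivial, paths from $Z$ to $Z'$.

Every $B_i$ meets $Y$, since it equals or is adjacent to $B_j$. Hence every $B_i$ that meets $X$ also meets $Z'$. It follows that the sets $B_i\cap Y$ satisfy (i) for the graph $G[Y]-uv$ and the set $Z'$. They also satisfy (ii): if a separation $(X',Y')$ violated it, then $(X\cup X',Y')$ would violate (ii) in $G$. By induction, $G[Y]-uv$ has a $K_a$-model rooted at $Z'$. Extending it along the $a$ paths gives a model rooted at $Z$. \qed

\end{document}
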